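\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\As}{\mathrm{A}^{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Congruences and $E_\infty$ structures]
{Congruences for numerical polynomials and $E_\infty$ structures on $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without obstruction theory, of the theorem of Baker
and Richter that $KU$, $KO$ and the Adams summand $E(1)$ have unique
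$E_\infty$ structures. Two structures are compared by mapping both to a
localization of their smash product, and Fermat's little theorem shows that
the two maps are $p$-adic equivalences. Applied to a smash power of $KU$, the
same localization produces the structure on $E(1)$. We also recover the
uniqueness of the $E_\infty$ structure on the $I_n$-adic completion of $E(n)$.
\end{abstract}
\maketitle

\section*{Introduction}

A homotopy commutative multiplication on a spectrum may have many coherent
refinements, or none. Constructions with modules and algebras depend on the
refinement, so one wants to know when there is exactly one. For periodic
$K$-theory this was settled by Baker and Richter~\cite{BR}.

\begin{Thm}
Each of the ring spectra $KU$, $KO$ and, for every prime $p$, the Adams
summand $E(1)$ of $KU_{(p)}$ has exactly one $E_\infty$ structure up to
equivalence. So do their $p$-localizations and $p$-completions.
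\end{Thm}

Their proof calculates the $\Gamma$-cohomology of the cooperation algebra
$E_*E$, by way of a continuous version of that theory, and then applies
Robinson's obstruction theory~\cite{Ro}.

Here we write the equivalence down. If $A$ and $B$ are two $E_\infty$
structures on $E$, then $A\wedge B$ is an $E_\infty$ ring which receives
$E_\infty$ maps from both. Let $S$ be the set of elements of
$\pi_0(A\wedge B)=E_0E$ whose image in $E_0$ is a $p$-adic unit. The
congruence $x^p\equiv x\pmod p$ in $E_0E$ implies that both maps in
\[
A\lra(A\wedge B)[S^{-1}]\longleftarrow B
\]
are $p$-adic equivalences. Rationally, $A$ and $B$ are free on one invertible
generator, and the arithmetic square finishes the comparison. The $2$-torsion
in $KO_*$ needs no special treatment. To construct the structure on $E(1)$, we
localize the smash product of $p-1$ copies of $KU$ in the same way and take
homotopy fixed points for the cyclic permutation of the factors.

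Besides general properties of $E_\infty$ rings and Adams operations, we quote
two results, both older than~\cite{BR}. One is the description of $KU_*KU$ and
$KO_*KO$ by Adams, Harris and Switzer~\cite{AHS}. The other is the construction
of $E_\infty$ structures on $KU$ and $KO$ by inverting Bott classes in the
connective spectra built from vector spaces, see~\cite[VIII]{May}
and~\cite[VIII.4.3]{EKMM}. Uniqueness in all cases, and existence for $E(1)$,
are proved below.

The other approaches to uniqueness known to us rest on obstruction or
deformation theory, as in the work of Goerss and Hopkins~\cite{GH} and of
Lurie~\cite{Ell2}. The closest to ours is that of Ramzi~\cite{Ramzi}, who
deduces the Goerss--Hopkins--Miller theorem from the ind-separability of
Morava $E$-theory. He uses obstruction theory for $E_1$ structures and $E_1$
maps, and passes formally from there to $E_\infty$. Isolating the diagonal by
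a localization is the basic idea of separability, and it appears for ring
spectra in Rognes' Galois theory~\cite{Rognes}. The congruence is what lies
behind the \'etaleness statements of~\cite{BR}. Gluing in a free rational
algebra is a familiar step from the construction of $\mathit{tmf}$~\cite{Behrens}.
It is also well known that the completed Adams summand is a homotopy fixed point
spectrum, and its connective cover was given an $E_\infty$ structure by McClure
and Staffeldt~\cite{MS}. What we add is the observation that one localization
supplies both the comparison of structures and the coherent group action.

The comparison works at every height, and in the last section we recover the
uniqueness half of a second theorem of~\cite{BR}.

\begin{Thm}
For every prime $p$ and every $n\geq1$, any two $E_\infty$ structures on the
$I_n$-adic completion $\wh{E(n)}$ are equivalent.
\end{Thm}

We do not reprove the existence of such a structure for $n\geq2$.

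\subsection*{Notation and tools}
A \emph{ring spectrum} is a commutative monoid in the stable homotopy category,
and a \emph{ring map} is a map of such monoids. An \emph{$E_\infty$ structure}
on a ring spectrum $E$ is an $E_\infty$ ring $A$ together with an identification
of its underlying ring spectrum with $E$. Two structures $A$ and $B$ are
\emph{equivalent} if there is an equivalence of $E_\infty$ rings $A\to B$ whose
underlying map is homotopic to the identity of $E$. This says that they lie in
the same path component of the space of $E_\infty$ structures on $E$.

Tensor products are over $\Z$, and all constructions on spectra are derived.
We write $X_\Q$ for the rationalization of $X$ and $X_p$ for its $p$-completion,
and put $\wh X=\prod_pX_p$. Both completion maps are denoted by $c$. A map is a
$p$-adic equivalence exactly when $p$ acts invertibly on the homotopy groups of
its cofibre. We use the following standard facts from~\cite{Bousfield,EKMM,HA}.
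\begin{itemize}
\item
The smash product is the coproduct of $E_\infty$ rings. Limits of $E_\infty$
rings are computed on underlying spectra. Rationalization, completion and
$K(n)$-localization lift to functors on $E_\infty$ rings, and the natural maps
to them are $E_\infty$ maps.
\item
If $R$ is an $E_\infty$ ring and $S\subseteq\pi_0R$ is a countable multiplicative
set, there is a universal $E_\infty$ map $R\to R[S^{-1}]$ inverting $S$. The
construction is functorial in the pair $(R,S)$, and
$\pi_*R[S^{-1}]=S^{-1}\pi_*R$. The underlying spectrum is the telescope of
$R\xrightarrow{s_1}R\xrightarrow{s_2}\cdots$, where the sequence $(s_k)$ lists
each element of $S$ infinitely often.
\item
For $d$ even, let $P_d$ be obtained from the free $E_\infty$ ring on a class $x$
of degree $d$ by rationalizing and inverting $x$. Then $\pi_*P_d=\Q[x,x^{-1}]$.
Homotopy classes of $E_\infty$ maps from $P_d$ to a rational $E_\infty$ ring $T$
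correspond to the invertible elements of $\pi_*T$ of degree~$d$.
\item
Every spectrum $X$ is the pullback of its arithmetic square
$\wh X\to(\wh X)_\Q\leftarrow X_\Q$. If $Y$ is rational, then
$[X,Y]=\Hom(\pi_*X\otimes\Q,\pi_*Y)$.
\end{itemize}

\section{Fermat rings and localization}\label{sec:loc}

Call a commutative ring $\Gamma$ a \emph{Fermat ring} if it is countable and
additively torsion-free, and $x^p-x\in p\Gamma$ for all $x\in\Gamma$ and all
primes $p$. Examples are $\Z$ and $\Z_{(p)}$. A tensor product of Fermat rings
is a Fermat ring, because the $p$-th power map is additive modulo~$p$. A subring
of a Fermat ring which is an additive direct summand is again a Fermat ring.

\begin{prop}\label{prop:loc}
Let $E$ be a ring spectrum with $\pi_0E_p=\Z_p$, and let $R$ be an $E_\infty$
ring for which $\Gamma=\pi_0R$ is a Fermat ring. Let
\[
E\xrightarrow{\;i\;}R\xrightarrow{\;\eps\;}E_p
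\]
be ring maps with $\eps i\simeq c$, and suppose that $i$ induces an isomorphism
$E_*\otimes\Gamma\cong\pi_*R$. Put
\[
S=\{s\in\Gamma:\eps(s)\in\Z_p^\times\},\qquad C=R[S^{-1}]_p.
\]
Then $\eps$ extends to an equivalence of ring spectra $\bar\eps\colon C\to E_p$,
whose inverse is induced by~$i$.
\end{prop}
\begin{proof}
The set $S$ is the complement of the kernel $\mathfrak m$ of
$\Gamma\to\Z_p\to\F_p$, so $S^{-1}\Gamma$ is a local ring with residue field
$\F_p$. For $x\in\mathfrak m$ we have
\[
1-x^{p-1}\in S,\qquad(1-x^{p-1})\,x\in p\Gamma.
\]
Hence $p$ generates the maximal ideal of $S^{-1}\Gamma$. Thus
$\Z\to S^{-1}\Gamma$ is an injection of torsion-free groups which is an
isomorphism modulo~$p$. By the snake lemma, $p$ acts invertibly on its
cokernel~$Q$. The map
\[
E_*\lra\pi_*R[S^{-1}]=E_*\otimes S^{-1}\Gamma
\]
has kernel $\Tor(E_*,Q)$ and cokernel $E_*\otimes Q$, and $p$ acts invertibly on
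both. So $i$ induces an equivalence of ring spectra $\bar\imath\colon E_p\to C$.

Write $R[S^{-1}]$ as the telescope of
$R\xrightarrow{s_1}R\xrightarrow{s_2}\cdots$. Since $\eps$ is a ring map,
$\eps\circ s_k\simeq\eps(s_k)\cdot\eps$. Therefore the maps
$\eps(s_1\cdots s_k)^{-1}\cdot\eps$ on the terms of the telescope are compatible
up to homotopy, and they give an extension of $\eps$ over $R[S^{-1}]$. As $E_p$
is complete, this extends to a map $\bar\eps\colon C\to E_p$. Now
$\bar\eps\,\bar\imath\,c\simeq\eps i\simeq c$, so $\bar\eps$ is inverse to
$\bar\imath$.
\end{proof}

\section{Completion and $E_\infty$ structures}\label{sec:glue}

In this section $E$ is a ring spectrum satisfying the following condition.
\begin{itemize}
\item[$(*)$]
The ring $\Lambda=E_0$ is $\Z$ or $\Z_{(p)}$, each $E_k$ is a finitely generated
$\Lambda$-module, and $E_*\otimes\Q=\Q[v,v^{-1}]$ for some $v\in E_d$ with $d>0$
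even.
\end{itemize}

\begin{lem}\label{lem:inj}
If $\pi_*X\otimes\Q$ is concentrated in even degrees, then
$c_*\colon[X,E]\to[X,\wh E]$ is injective.
\end{lem}
\begin{proof}
We have $\pi_*\wh E=E_*\otimes\wh\Lambda$, where $\wh\Lambda$ is $\wh\Z$ or
$\Z_p$, and $\wh\Lambda/\Lambda$ is a $\Q$-vector space. So the fibre $F$ of $c$
has $\pi_{k-1}F=E_k\otimes\wh\Lambda/\Lambda$. These groups are rational and lie
in odd degrees, whence $[X,F]=0$.
\end{proof}

\begin{prop}\label{prop:glue}
Completion is a bijection from equivalence classes of $E_\infty$ structures on
$E$ to equivalence classes of $E_\infty$ structures on $\wh E$.
\end{prop}
\begin{proof}
Let $T$ be an $E_\infty$ structure on $\wh E$. Form the pullback $T'$ of the
diagram of $E_\infty$ rings
\begin{equation}\label{eqn:pullback}
T\lra T_\Q\longleftarrow P_d,
\end{equation}
in which $x$ is sent to $c(v)$. Maps between rational spectra are determined by
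their effect on homotopy groups, so as a diagram of spectra this is
$\wh E\to(\wh E)_\Q\leftarrow E_\Q$. Hence we may identify the spectrum $T'$
with $E$ in such a way that the projection $T'\to T$ is $c$. The projection is
a ring map, so the unit and product of $T'$ agree with those of $E$ after
composition with $c$. By Lemma~\ref{lem:inj}, applied to the sphere and to
$E\wedge E$, they agree. Thus $T'$ is an $E_\infty$ structure on $E$ with
completion $T$.

Now let $A$ and $B$ be $E_\infty$ structures on $E$, and let
$\varphi\colon\wh A\to\wh B$ be an $E_\infty$ equivalence homotopic to the
identity. Sending $x$ to $v$ defines $E_\infty$ equivalences $P_d\to A_\Q$ and
$P_d\to B_\Q$. So $A$ and $B$ are the pullbacks of~\eqref{eqn:pullback} for
$T=\wh A$ and $T=\wh B$. The two $E_\infty$ maps
\[
P_d\lra(\wh A)_\Q\xrightarrow{\;\varphi_\Q\;}(\wh B)_\Q,
\qquad
P_d\lra(\wh B)_\Q
\]
both send $x$ to $c(v)$, so they are homotopic as $E_\infty$ maps. A choice of
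homotopy gives an equivalence between the two diagrams, and hence an $E_\infty$
equivalence $f\colon A\to B$ with $cf\simeq\varphi c\simeq c$. By
Lemma~\ref{lem:inj}, $f$ is homotopic to the identity.
\end{proof}

\section{Rings of numerical polynomials}\label{sec:num}

The ring of stably numerical polynomials is
\[
\As=\{f\in\Q[w,w^{-1}]:f(n)\in\Z[1/n]\text{ for all integers }n\neq0\}.
\]
We recall the classical description of the cooperations in $K$-theory.

\begin{thm}[{\cite{AHS}, see also \cite[p.~162]{Adams:ILS}}]\label{thm:AHS}
For $E=KU$ and $E=KO$, multiplication is an isomorphism
$E_*\otimes E_0E\cong E_*E$. There is a ring isomorphism $KU_0KU\cong\As$, under
which complexification identifies $KO_0KO$ with $\{f\in\As:f(-w)=f(w)\}$.
\end{thm}

Let $u\in KU_2$ be the Bott class. The Adams summand~\cite[Lecture~4]{Adams:GC}
comes with a ring map $j\colon E(1)\to KU_{(p)}$ and a map of spectra
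$r\colon KU_{(p)}\to E(1)$ such that $rj\simeq\mathrm{id}$. On homotopy groups,
$j$ is the inclusion of $\Z_{(p)}[u^{p-1},u^{1-p}]$. For $p=2$ we have
$E(1)=KU_{(2)}$.

\begin{prop}\label{prop:coop}
Let $E$ be one of $KU$, $KO$, $KU_{(p)}$, $KO_{(p)}$ and $E(1)$. Then $E$
satisfies $(*)$, the ring $E_0E$ is a Fermat ring, and
$E_*\otimes E_0E\cong E_*E$.
\end{prop}
\begin{proof}
Condition $(*)$ holds with $d=2$ in the complex cases, $d=4$ in the real cases,
and $d=2p-2$ for $E(1)$.

Let $f\in\As$, let $q$ be a prime, and put $g=(f^q-f)/q$. If $q$ divides $n$,
then $q$ is a unit in $\Z[1/n]$. Otherwise $\Z[1/n]/q=\F_q$, and Fermat's little
theorem applies. In both cases $g(n)\in\Z[1/n]$, so $g\in\As$. If $f$ is even,
so is $g$. With Theorem~\ref{thm:AHS} this settles $KU$ and $KO$, and tensoring
with $\Z_{(p)}$ settles their localizations.

The map $j\wedge j$ makes $E(1)_*E(1)$ a subring and an additive direct summand
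of $KU_*KU\otimes\Z_{(p)}$. Hence $E(1)_0E(1)$ is a Fermat ring and
$E(1)_*E(1)$ is torsion-free. The latter therefore embeds in
$E(1)_*\otimes E(1)_*\otimes\Q$, and so it is concentrated in degrees divisible
by $2p-2$. Since $u^{p-1}$ is a unit, it equals $E(1)_*\otimes E(1)_0E(1)$.
\end{proof}

\section{Uniqueness of $E_\infty$ structures on $K$-theory}\label{sec:unique}

\begin{thm}\label{thm:unique}
Let $E$ be as in Proposition~\ref{prop:coop}. Then any two $E_\infty$ structures
on $E$ are equivalent, and so are any two $E_\infty$ structures on $\wh E$.
\end{thm}
\begin{proof}
Let $A$ and $B$ be $E_\infty$ structures on $E$, and let $q$ be a prime which is
not invertible in $E_0$. Take $R=A\wedge B$, let $i$ be the inclusion of the
first factor, and let $\eps$ be the ring map
\[
E\wedge E\xrightarrow{\;\mu\;}E\xrightarrow{\;c\;}E_q.
\]
By Proposition~\ref{prop:coop} we may apply Proposition~\ref{prop:loc} at the
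prime $q$. We obtain an $E_\infty$ ring $C$ and an equivalence of spectra
$\bar\eps\colon C\to E_q$ extending $\eps$. The inclusions of the two factors
induce $E_\infty$ maps
\[
A_q\lra C\longleftarrow B_q.
\]
Since $\mu$ restricts to the identity on each factor, both maps are homotopy
inverse to $\bar\eps$. So they are equivalences, and the resulting $E_\infty$
equivalence $A_q\to B_q$ is homotopic to the identity.

At the remaining primes $E_q$ is trivial. Taking the product over $q$ shows that
$\wh A$ and $\wh B$ are equivalent structures on $\wh E$. Both assertions now
follow from Proposition~\ref{prop:glue}.
\end{proof}

The completions of $KU_{(p)}$, $KO_{(p)}$ and $E(1)$ are $KU_p$, $KO_p$ and
$E(1)_p$, so this covers every uniqueness assertion of the main theorem. The
classical $E_\infty$ structures on $KU$ and $KO$ pass to their localizations and
completions. It remains to construct a structure on $E(1)$ for odd $p$.

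\section{An $E_\infty$ structure on the Adams summand}\label{sec:Adams}

Let $p$ be odd and let $G\subseteq\Z_p^\times$ be the group of $(p-1)$-st roots
of unity. We need the $p$-adic Adams operations only up to homotopy. They are
ring maps $\psi^g\colon KU_p\to KU_p$ with $\psi^1\simeq\mathrm{id}$,
$\psi^g\psi^h\simeq\psi^{gh}$ and $\psi^g(u)=gu$. After completion, the
idempotent defining the Adams summand is their average,
\begin{equation}\label{eqn:idem}
jr\simeq\frac1{p-1}\sum_{g\in G}\psi^g.
\end{equation}
Indeed, both sides have the same effect on homotopy groups, and this determines
a self-map of $KU_p$; see~\cite[Lecture~4]{Adams:GC} and~\cite{MST} for these
facts.

\begin{thm}\label{thm:Adams}
The ring spectra $E(1)_p$ and $E(1)$ admit $E_\infty$ structures.
\end{thm}
\begin{proof}
Give $KU$ an $E_\infty$ structure, and let $R=\bigwedge_{g\in G}KU$, with
inclusions $i_g\colon KU\to R$. The group $G$ acts coherently on the $E_\infty$
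ring $R$ by permuting the factors, so that $hi_g=i_{hg}$. Since $\As$ is flat
over $\Z$, Theorem~\ref{thm:AHS} and the K\"unneth isomorphism give
\[
\pi_*R=KU_*\otimes(\As)^{\otimes(p-2)},
\]
where $KU_*$ acts through $i_1$. In particular $\pi_0R$ is a Fermat ring.

Let $\eps\colon R\to KU_p$ be the product of the ring maps $\psi^gc$, so that
$\eps i_g\simeq\psi^gc$. For $h\in G$ we have $\eps h\simeq\psi^h\eps$, because
both sides are the product of the maps $\psi^{hg}c$. Apply
Proposition~\ref{prop:loc} with $i=i_1$. As $\psi^h$ is the identity on
$\pi_0KU_p$, the set $S$ is stable under $G$. Hence $G$ acts coherently on the
$E_\infty$ ring $C=R[S^{-1}]_p$. Moreover
\[
\bar\eps h\simeq\psi^h\bar\eps\colon C\lra KU_p,
\]
since the two sides agree on composition with the $p$-adic equivalence
$KU\to C$ induced by $i_1$.

Consider the $E_\infty$ ring $C^{hG}$ and the ring map
\[
k\colon C^{hG}\lra C\xrightarrow{\;\bar\eps\;}KU_p.
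\]
The order of $G$ is a unit in $\Z_p$, so $k$ maps $\pi_*C^{hG}$ isomorphically
onto the invariants $\Z_p[u^{p-1},u^{1-p}]$. Thus
$rk\colon C^{hG}\to E(1)_p$ is an equivalence of spectra. We have
$\psi^gk\simeq k$ for all $g\in G$, so $j(rk)\simeq k$ by~\eqref{eqn:idem}.
Since $j$ and $k$ are ring maps and $j$ has a left inverse, $rk$ is a ring map.
Therefore $C^{hG}$ is an $E_\infty$ structure on $E(1)_p$. By
Proposition~\ref{prop:glue}, it is the completion of an $E_\infty$ structure on
$E(1)$.
\end{proof}

This completes the proof of the main theorem.

\section{Uniqueness for the $I_n$-adic completion of $E(n)$}\label{sec:En}

This section is not needed for the main theorem. Let $E=\wh{E(n)}$ now denote
the completion of the Johnson--Wilson spectrum at
$I_n=(v_0,v_1,\ldots,v_{n-1})$, where $v_0=p$. It is $K(n)$-local and Landweber
exact~\cite{HS}. The sequence $v_0,\ldots,v_{n-1}$ is regular on $E_*$, with
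quotient $K(n)_*$. By Landweber exactness $E_*E$ is flat over $E_*$, and the
invariance of $I_n$ together with~\cite[\S6.1]{Ravenel} gives
\begin{equation}\label{eqn:Sigma}
E_*E/I_n=K(n)_*[t_1,t_2,\ldots]\big/\big(v_nt_k^{p^n}-v_n^{p^k}t_k:k\geq1\big).
\end{equation}
Here $t_k$ comes from $BP_*BP$, has degree $2(p^k-1)$, and is sent to zero by
the product $\mu$.

\begin{thm}\label{thm:En}
Any two $E_\infty$ structures $A$ and $B$ on $\wh{E(n)}$ are equivalent.
\end{thm}
\begin{proof}
Let $S\subseteq E_0E$ be the multiplicative set generated by the elements
\[
s_k=1-v_n^{1-p^k}t_k^{p^n-1}\qquad(k\geq1),
\]
and put $D=(A\wedge B)[S^{-1}]$. We have $\mu(s_k)=1$, and
$s_kt_k\equiv0$ modulo $I_n$ by~\eqref{eqn:Sigma}. Hence $\pi_*D$ is a flat
$E_*$-algebra with $\pi_*D/I_n=K(n)_*$. So the map of $A$-modules $A\to D$
becomes an equivalence after we take successive cofibres of
$v_0,\ldots,v_{n-1}$. If $M$ is its cofibre, then
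$M/(v_0,\ldots,v_{n-1})\simeq0$.

For $m<n$, the Hurewicz image of $v_m$ in $K(n)_*A$ is zero, by the invariance
of $I_n$. So $v_m$ acts as zero on $K(n)_*N$ for every $A$-module $N$, and
$K(n)_*(N/v_m)=0$ implies $K(n)_*N=0$. Using this $n$ times gives $K(n)_*M=0$.
Thus $A\to C=L_{K(n)}D$ is an equivalence.

As in the proof of Proposition~\ref{prop:loc}, $\mu$ extends over the telescope
$D$. Since $E$ is $K(n)$-local, it extends further to $\bar\mu\colon C\to E$.
Both of the $E_\infty$ maps $A\to C\leftarrow B$ are homotopy sections of
$\bar\mu$, and the first is an equivalence. Therefore both are homotopy inverse
to $\bar\mu$, and they give an $E_\infty$ equivalence $A\to B$ homotopic to the
identity.
\end{proof}

\end{document}
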